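\documentclass[english]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
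\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}

\title[Forms of almost homogeneous varieties over arbitrary fields]{Forms of almost homogeneous varieties\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the Luna-Vust theory over an arbitrary field and in any complexity: the normal equivariant models of a variety with a reductive group action correspond to the Galois-stable colored data that satisfy a convexity condition. Over an imperfect field these models need not be geometrically normal, which is a further obstruction to the existence of forms. We compute this obstruction in every odd characteristic, by means of a local structure theorem along invariant divisors. For a homogeneous space it then vanishes identically exactly when the space is spherical. In characteristic two it occurs even for spherical surfaces. As an application, we decide over every field which embeddings of $\SL_2$ admit a form with a given open orbit.
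\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $k$ be a field of characteristic $p\ge 0$, with separable and algebraic closures $k_s\subseteq\kb$, and let $\Gamma=\Aut(\kb/k)$. Let $F$ be a reductive group over $k$, let $G=F_{\kb}$, and let $X_0$ be an $F$-variety. An \emph{$F$-model} of $X_0$ is a normal $F$-variety $X$ together with an equivariant birational map $X_0\dashrightarrow X$. The models do not change if $X_0$ is replaced by its smooth locus, so we assume that $X_0$ is smooth. When $X_0$ is homogeneous, its models are the almost homogeneous varieties with open orbit $X_0$.

The theory of Luna and Vust \cite{LV83}, in the generality given to it by Timashev \cite{Tim11}, describes the $G$-models of $X_{0,\kb}$ by their \emph{colored data}. Two problems arise over $k$. The first is to classify the $F$-models of $X_0$. The second is to decide whether a given $G$-model $Z$ has a \emph{$(k,F,X_0)$-form}, that is, an $F$-model $X$ with $X_{\kb}\simeq Z$ as models.

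For perfect $k$ the two problems coincide, and they were solved by Moser-Jauslin and Terpereau \cite[Theorem~4.12]{MJT}: a form exists if and only if the colored data are $\Gamma$-stable and $Z$ is covered by $\Gamma$-stable affine open subsets. Their work builds on that of Huruguen \cite{Hur11} for toric and spherical varieties. For imperfect $k$, the results that we know of concern spherical varieties (Wedhorn \cite{Wed18}) and torus actions (Huruguen \cite{Hur11}, Langlois \cite{Lan15}, Mart\'inez-N\'u\~nez \cite{MN25}).

Here we drop the assumption that $k$ is perfect, for all reductive groups and in any complexity. The two problems then have different answers.

\subsection{Overview of the article}
We fix a Borel subgroup $B=TU$ defined over $k_s$, and we put $K=k_s(X_0)$ and $\Kb=\kb(X_0)$. The groups of nonzero $B$-eigenfunctions in these fields are denoted by $K^{(B)}$ and $\Kb^{(B)}$. Colored data are collections of pairs $(\W_i,\RR_i)$, one for each $G$-orbit, where $\W_i$ is a subset of the set $\V^G$ of invariant geometric valuations of $\Kb$ and $\RR_i$ is a subset of the set $\DD^B$ of colors; see \S~\ref{sec:recollections}.

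\subsubsection*{Luna-Vust theory over arbitrary fields \emph{(\S~\ref{sec:LV})}}
Consider finitely many pairs $(\W_i,\RR_i)$, $1\le i\le m$. We view $S_i=\W_i\sqcup\RR_i$ as a set of valuations of $\Kb$, and we put $S=\bigcup_i S_i$. We call a tuple $(f_1,\dots,f_m)$ of elements of $\Kb^{(B)}$ \emph{convex} if
\[
\mu(f_j)=\min_l \mu(f_l)\quad\text{for all $j$ and all }\mu\in S_j.
\]
The \emph{convexity condition} on the family of pairs is the following.
\begin{enumerate}
\item[(Q)] For each $i$ and each $\nu\in S\setminus S_i$, there is a convex tuple such that $\nu(f_i)>\min_l\nu(f_l)$.
\end{enumerate}

\begin{theorem}\label{th:A}\emph{(\S~\ref{sec:convexity})}
Let $k$ be any field. Assign to an $F$-model $X$ of $X_0$ the colored data of the normalization of $X_{\kb}$. This is a bijection from the equivalence classes of $F$-models of $X_0$ onto the collections $(\W_i,\RR_i)_{i\in I}$ such that
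\begin{enumerate}[\rm(1)]
\item the collection is the colored data of a $G$-model of $X_{0,\kb}$;
\item the collection is $\Gamma$-stable; and
\item each $\Gamma$-orbit in the collection (necessarily finite) satisfies \emph{(Q)}.
\end{enumerate}
\end{theorem}

Condition (3) replaces the covering condition of \cite{MJT} by inequalities on the colored data. That such a translation is possible was pointed out in \cite[Remark~4.13]{MJT}. For spherical varieties it is provided by Brion's work on ample divisors \cite{Bri89}, as used in \cite{Hur11}; see also \cite[\S~17]{Tim11}.

\subsubsection*{Local structure along an invariant divisor \emph{(\S~\ref{sec:local})}}
To solve the second problem we have to recognize the geometrically normal models. The main tool is the following result.

\begin{theorem}\label{th:B}\emph{(\S~\ref{sec:local proof})}
Assume that $k$ is separably closed and that $p\ne2$. Let $\OO\subseteq K$ be the local ring of an $F$-stable prime divisor $D$ on an $F$-model of $X_0$, and let $\OO^U=\OO\cap K^U$. There exist $x_1,\dots,x_n\in\OO$, algebraically independent over $K^U$, such that $\OO$ is the localization of $\OO^U[x_1,\dots,x_n]$ at the ideal generated by the maximal ideal of $\OO^U$. The residue field of $\OO^U$ is $k(D)^U$.
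\end{theorem}

In characteristic zero this follows from the local structure theorem of Brion, Luna and Vust \cite{BLV86}; see also \cite[\S~6]{KK16}. In positive characteristic, Knop's substitute for that theorem \cite{Kno93} gives a product decomposition only up to a finite morphism, and extends eigenfunctions from $D$ only after raising them to a power of $p$. Theorem~\ref{th:B} does not require $p$ to be good for $F$, nor stabilizers to be smooth, nor $D$ to be geometrically reduced. It is false for $p=2$ (Example~\ref{ex:two}).

\subsubsection*{Forms of models over arbitrary fields \emph{(\S~\ref{sec:forms})}}
We call a local $k_s$-algebra $\OO$ \emph{geometrically regular} if $\OO\otimes_{k_s}\kb$ is regular. We call $\nu\in\V^G$ \emph{smooth over $k$} if $\OO_\nu\cap K$ is geometrically regular.

\begin{theorem}\label{th:C}\emph{(\S~\ref{sec:smooth})}
Let $k$ be any field. A $G$-model $Z$ of $X_{0,\kb}$ has a $(k,F,X_0)$-form if and only if its colored data satisfy conditions \emph{(2)} and \emph{(3)} of Theorem~\ref{th:A}, and
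\begin{enumerate}
\item[\rm(4)] every valuation in $\bigcup_i\W_i$ is smooth over $k$.
\end{enumerate}
Let $\nu\in\V^G$, and let $v$ be its (possibly trivial) restriction to $K^B$. If $\nu$ is smooth over $k$, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item the residue field of $v$ is separable over $k_s$;
\item the ring $\OO_v$ is geometrically regular and $\nu(K^{(B)})=\nu((K^B)^*)$.
\end{enumerate}
The converse is true if $p\neq2$. It is true for every $p$ if $X_{0,k_s}$ has an equivariant rational map to $F_{k_s}/B$.
\end{theorem}

\begin{corollary}\label{cor:D}\emph{(\S~\ref{sec:homogeneous})}
Assume that $k$ is imperfect and that $X_0$ is homogeneous.
\begin{enumerate}[\rm(i)]
\item If $X_0$ is spherical and $p\ne2$, then every $F$-model of $X_0$ is geometrically normal.
\item Assume that $X_0$ has complexity one and that $p\ne 2$. Then $K^B=k_s(\PP^1)$. Let $\nu\in\V^G$ restrict to $h\cdot\mathrm{ord}_x$ on $\kb(\PP^1)$, where $h\ge0$ and $x\in\PP^1(\kb)$, and let $q=[k_s(x):k_s]$. Then $\nu$ is smooth over $k$ if and only if $h=0$, or $q=1$, or $\nu(K^{(B)})\subseteq qh\Z$.
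\item If $X_0$ is not spherical, then some projective $G$-model with $\Gamma$-stable colored data has no $(k,F,X_0)$-form.
\end{enumerate}
\end{corollary}

Thus, over an imperfect field of odd characteristic, the criterion of \cite{MJT} for the existence of forms remains valid for all embeddings of a homogeneous space if and only if that space is spherical.

Part (i) agrees with the description of geometrically normal spherical embeddings by Galois-stable colored fans in \cite{Wed18}. For $p=2$ that description needs a restriction, since Example~\ref{ex:two} gives a Galois-stable colored fan that comes from no such embedding. Proposition~\ref{prop:arcs} identifies the smooth valuations of a spherical homogeneous space in every characteristic.

\subsubsection*{Forms of embeddings of $\SL_2$ \emph{(\S~\ref{sec:SL2})}}
We use the notation of \cite[Appendix~B]{MJT}, recalled in \S~\ref{sec:SL2}, for the valuations $\nu(j,r)$ and the types of orbits. The next result extends \cite[Theorem~5.7]{MJT}, in the case of a trivial stabilizer, from the real numbers to all fields.

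\begin{theorem}\label{th:E}\emph{(\S~\ref{sec:SL2})}
Let $k$ be any field, let $F$ be a $k$-form of $\SL_2$, and let $X_0$ be an $F$-torsor, trivialized over $k_s$. A $G$-model $Z$ has a $(k,F,X_0)$-form if and only if
\begin{enumerate}[\rm(i)]
\item its colored data are $\Gamma$-stable;
\item each of its orbits of type $\BB_0$ or $\BB_-$ is $\Gamma$-stable; and
\item for each valuation $\nu(j,r)$ in its colored data with $r>-1$ and $q=[k_s(j):k_s]>1$, the number $\frac{1}{q(1+r)}$ is an integer.
\end{enumerate}
\end{theorem}

\subsection{Foreword}
One case is left without an explicit answer. For $p=2$ and general $X_0$ of positive complexity, Theorem~\ref{th:C} reduces the existence of forms to the smoothness of individual valuations, but it gives only a necessary condition for this smoothness. Example~\ref{ex:two} shows that, for $p=2$, smoothness cannot be read off from the restriction of the valuation to $K^U$.

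\section{Preliminaries}

\subsection{Notation}
As in \cite{MJT}, a \emph{variety} is a separated, geometrically integral and normal scheme of finite type over a field. It need not be geometrically normal. Irreducible closed subsets carry their reduced structure and need not be normal. Reductive groups are connected. After a central isogeny, which does not affect the models, we assume that $G$ is the product of a torus and a simply connected semisimple group. Every line bundle on a $G$-variety is then linearizable.

The roots of $B$ are the positive ones. Stabilizers are scheme-theoretic unless we say otherwise, and an action is \emph{free} at a point if the stabilizer is the trivial group scheme.

The $k_s$-points of a smooth group are dense in it. Hence invariants and eigenspaces in $\Kb=K\otimes_{k_s}\kb$ are obtained from those in $K$ by extension of scalars. The weights of $K^{(B)}$ form a lattice $\Lambda$, whose rank $d$ is the \emph{rank} of $X_0$. We choose $e_1,\dots,e_d\in K^{(B)}$ whose weights are a basis of $\Lambda$. They are algebraically independent over $K^B$, and $K^U=K^B(e_1,\dots,e_d)$. The \emph{complexity} of $X_0$ is the transcendence degree of $K^B$ over $k_s$, and $X_0$ is \emph{spherical} if it is zero.

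\subsection{Recollections on Luna-Vust theory over perfect fields}\label{sec:recollections}
A valuation of $\Kb$ is \emph{geometric} if it is a positive multiple of the order of vanishing along a prime divisor on some variety with function field $\Kb$. We denote by $\V^G$ the set of $G$-invariant geometric valuations, taken up to a positive factor. We denote by $\DD^B$ the set of \emph{colors}, that is, of prime divisors of $X_{0,\kb}$ that are $B$-stable but not $G$-stable.

Let $Y$ be an orbit in a $G$-model $Z$. The $B$-stable prime divisors of $Z$ containing $Y$ give a pair of subsets $\V^G_Y\subseteq\V^G$ and $\DD^B_Y\subseteq\DD^B$, and this pair determines $Y$. The collection of all these pairs is the \emph{colored data} of $Z$. It determines $Z$ up to \emph{equivalence}, that is, up to an isomorphism compatible with the birational maps. The collections that occur are characterized in \cite[\S~14]{Tim11}; see also \cite[Appendix~A]{MJT}.

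The group $\Gamma$ is the absolute Galois group of the perfect closure of $k$. It acts on $\V^G$ by transport of structure. It also acts on $\DD^B$: if $\gamma(B)=gBg^{-1}$, then $\gamma\cdot D=g^{-1}\gamma(D)$.

\begin{theorem}[{\cite[Proposition~4.11 and Theorem~4.12]{MJT}}]\label{th:perfect}
Assume that $k$ is perfect. The $\Gamma$-action on $X_{0,\kb}$ induces a regular semilinear action on a $G$-model $Z$ if and only if the colored data of $Z$ are $\Gamma$-stable, and then $Y\mapsto(\V_Y^G,\DD_Y^B)$ is $\Gamma$-equivariant. Extension of scalars is a bijection from the equivalence classes of $F$-models onto the equivalence classes of $G$-models that have $\Gamma$-stable colored data and are covered by $\Gamma$-stable affine open subsets.
\end{theorem}

\subsection{Some classical facts}
The first three facts are over an algebraically closed field. All of them hold in any characteristic.
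\begin{enumerate}[label=\rm(F\arabic*),leftmargin=10mm]
\item\label{F1} Let a reductive group act rationally on a finitely generated domain $A$, and let $I$ be a stable prime ideal. Every $B$-eigenvector of $A/I$ has a power that lifts to a $B$-eigenvector of $A$ \cite[Theorem~1.1]{Kno91}.
\item\label{F2} Every orbit $Y$ of a $G$-variety $Z$ meets a $B$-stable affine open subset. Every rational $B$-eigenfunction on $Y$ has a power that is the restriction of a rational $B$-eigenfunction on $Z$ \cite[Theorem~1.3]{Kno91}.
\item\label{F3} (Rosenlicht.) If a smooth connected group acts on an integral scheme of finite type, then every invertible regular function is an eigenfunction. In particular, a rational function with $B$-stable divisor is a $B$-eigenfunction.
\item\label{F4} Over any field, a variety with an action of a smooth connected linear group is covered by stable open subsets that embed equivariantly in projectivizations of representations \cite{Sum75}.
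\item\label{F5} Every $\nu\in\V^G$ is the valuation of a $G$-stable prime divisor on a $G$-model \cite[Proposition~19.8]{Tim11}. By \ref{F4}, this model can be taken projective.
\item\label{F6} Let $v$ be a geometric valuation of $\Kb^B$. The vectors $(\nu(e_1),\dots,\nu(e_d))$, where $\nu$ runs over the $\Q$-valued invariant geometric valuations of $\Kb$ extending $v$, form a polyhedron with non-empty interior in $\Q^d$; see \cite{Kno93} and \cite[\S~20]{Tim11}.
\end{enumerate}

\section{Luna-Vust theory over arbitrary fields}\label{sec:LV}
In \S~\ref{sec:insep} we compare the models over $k$ with those over its perfect closure. In \S~\ref{sec:convexity} we interpret condition (Q) and prove Theorem~\ref{th:A}.

\subsection{Models and purely inseparable extensions}\label{sec:insep}
We need an equivariant form of the familiar correspondence between normal varieties whose function fields differ by a purely inseparable extension.

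\begin{proposition}\label{prop:insep}
Let $k'/k$ be a purely inseparable extension. For an $F$-model $X$ of $X_0$, let $X^\sharp$ be the normalization of $X_{k'}$. Then $X\mapsto X^\sharp$ is a bijection from the equivalence classes of $F$-models of $X_0$ onto those of $F_{k'}$-models of $X_{0,k'}$.
\end{proposition}

\begin{proof}
The action lifts to $X^\sharp$ because $F$ is smooth. The field $E'=k'(X_0)$ is purely inseparable over $E=k(X_0)$. Since $X$ is normal, $X^\sharp\to X$ is a homeomorphism and $\OO_X=\OO_{X^\sharp}\cap E$. This proves injectivity.

Let $Z$ be an $F_{k'}$-model. It is defined, as a model, over a finite subextension. So we may assume that $k'/k$ is finite, and then $E'^{\,q}\subseteq E$ for some power $q$ of $p$.

Let $\Spec(A')$ be a non-empty affine open subset of $Z$, and let $A=A'\cap E$. If $a_1,\dots,a_n$ generate the $k$-algebra $A'$, then $k[a_1^q,\dots,a_n^q]\subseteq A$. Hence $A$ is finitely generated and $A'$ is finite over $A$. The ring $A$ is normal, and its fraction field is $E$ since $a/b=ab^{q-1}/b^q$. The map $\Spec(A')\to\Spec(A)$ is a homeomorphism, and $A'_f\cap E=A_{f^q}$ for $0\ne f\in A'$. It follows that the space $Z$, endowed with the sheaf $\OO_Z\cap E$, is a normal $k$-scheme $X$ of finite type with function field $E$. The morphism $Z\to X$ is finite and surjective, so $X$ is separated and $X^\sharp=Z$.

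It remains to see that the birational action of $F$ on $X$ is regular. The composite $F\times_kZ\to Z\to X$ of the action and the projection factors, as a continuous map, through the finite homeomorphism $F\times_kZ\to F\times_kX$. The pullback of a local section of $\OO_X$ is a rational function on $F\times_kX$ which becomes regular on the corresponding open subset of $F\times_kZ$. Since $F\times_kX$ is normal, it is already regular there. Thus $X$ is an $F$-model.
\end{proof}

Applying this to $\kb/k_s$ and using \ref{F5}, we obtain the following.

\begin{corollary}\label{cor:divisor}
For $\nu\in\V^G$, the ring $\OO_\nu\cap K$ is the local ring of a stable prime divisor on an $F_{k_s}$-model of $X_{0,k_s}$.
\end{corollary}

\subsection{The convexity condition}\label{sec:convexity}
In this subsection $Z$ is a $G$-model of $X_{0,\kb}$, and divisors are Weil divisors.

\begin{lemma}\label{lem:Bstable}
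Let $Y$ be an orbit of $Z$, and let $E$ be an effective divisor not containing $Y$. Then some positive multiple of $E$ is linearly equivalent to an effective $B$-stable divisor not containing $Y$.
\end{lemma}

\begin{proof}
A linearization of $\OO(E)$ over the smooth locus gives a rational $G$-action on the graded domain $\bigoplus_{n\ge0}H^0(Z,\OO(nE))$. Let $A$ be the subalgebra generated by the translates of the canonical section of $\OO(E)$; it is finitely generated. The sections whose divisor contains $Y$ span a $G$-stable homogeneous prime ideal $I\subseteq A$. The degree one part of $A/I$ is nonzero, so it contains a $B$-eigenvector. By \ref{F1}, a power of it lifts to a $B$-eigenvector of $A$, which we may take homogeneous. The divisor of this section is as required.
\end{proof}

\begin{proposition}\label{prop:Q}
Let $Y_1,\dots,Y_m$ be orbits of $Z$, with generic points $y_1,\dots,y_m$. These points lie in a common affine open subset if and only if the pairs $(\V^G_{Y_i},\DD^B_{Y_i})$ satisfy \emph{(Q)}.
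\end{proposition}

\begin{proof}
Here $S_i$ is the set of $B$-stable prime divisors through $y_i$.

($\Rightarrow$) Let $Z'$ be an affine open subset containing all the $y_j$. Fix $i$ and a divisor $D\in S\setminus S_i$. It meets $Z'$, so there is a function $a\in\OO(Z')$ that vanishes along $D$ but not at $y_i$. The divisor of poles $E$ of $a$ contains no $y_j$. The divisor $E-D$ is linearly equivalent to $\dv(a)+E-D$, which is effective and does not contain $y_i$.

We apply Lemma~\ref{lem:Bstable} to $E$ and $Y_j$ for $j\ne i$, and to $\dv(a)+E-D$ and $Y_i$. We obtain an integer $n\ge1$ and effective $B$-stable divisors $E_1,\dots,E_m$, all linearly equivalent to $nE$, with $y_j\notin E_j$ for all $j$ and $E_i\ge nD$. Choose $f_l$ with $\dv(f_l)=E_l-E_1$; then $f_l\in\Kb^{(B)}$ by \ref{F3}. For $\mu\in S_j$, the number $\mu(f_l)-\mu(f_j)$ is the coefficient of $\mu$ in $E_l$. So the tuple is convex, and $\nu_D(f_i)\ge n+\min_l\nu_D(f_l)$.

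($\Leftarrow$) Let $A=\bigcap_j\OO_{Z,y_j}$. We first show that, for each $i$ and each $\nu\in S\setminus S_i$, some $a\in A$ is a unit at $y_i$ and has $\nu(a)>0$.

Take a convex tuple as in (Q). The poles of $f_l/f_j$ are $B$-stable and do not belong to $S_j$, so $f_l/f_j\in\OO_{Z,y_j}$. Hence, if $s$ is a general $\kb$-linear combination of the $f_l$, then $s/f_j$ is a unit at $y_j$ for every $j$. The function $a=f_i/s$ lies in $A$ and is a unit at $y_i$. Since $\nu$ belongs to some $S_j$, we have $\nu(s)=\min_l\nu(f_l)$, and so $\nu(a)>0$.

By \ref{F2}, the point $y_i$ lies in a $B$-stable affine open subset $Z_i$. The prime divisors disjoint from $Z_i$ are finite in number, $B$-stable, and not in $S_i$. Let $a_i$ be the product of the functions $a$ attached to those among them that belong to $S$. Then every $g\in\OO(Z_i)$ satisfies $a_i^Ng\in A$ for $N\gg0$. We can therefore choose a finitely generated subalgebra $A_0\subseteq A$ that contains the $a_i$ and satisfies $\OO(Z_i)\subseteq A_0[1/a_i]$ for all $i$.

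The birational map $Z\dashrightarrow\Spec(A_0)$ is defined at $y_i$. The local ring of the image of $y_i$ contains $\OO(Z_i)$ and is dominated by $\OO_{Z,y_i}$, so it equals $\OO_{Z,y_i}$. Thus the map is a local isomorphism on an open subset containing all the $y_i$. Since $Z$ is separated, it is an open immersion there. So the $y_i$ lie in a quasi-affine open subset, hence in an affine one.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:A}:}
Let $k'$ be the perfect closure of $k$. For an $F$-model $X$, the normalization of $X_{\kb}$ is $(X^\sharp)_{\kb}$. By Proposition~\ref{prop:insep} and Theorem~\ref{th:perfect}, it suffices to prove the following: a $G$-model $Z$ with $\Gamma$-stable colored data is covered by $\Gamma$-stable affine open subsets if and only if (3) holds. Note that closed points, orbits and open subsets of $Z$ have finitely many $\Gamma$-conjugates.

A $\Gamma$-stable open subset containing the generic point of an orbit also contains its conjugates. So the covering condition implies (3), by Proposition~\ref{prop:Q}.

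Conversely, assume (3), and let $z\in Z(\kb)$. By Proposition~\ref{prop:Q}, some affine open subset $Z'$ meets all the conjugates of $G\cdot z$. For general $g\in G$, the translate $gZ'$ then contains the finite set $\Gamma\cdot z$. The intersection of the conjugates of $gZ'$ is a $\Gamma$-stable affine neighborhood of $z$.
\qed

\section{Local structure along an invariant divisor}\label{sec:local}
In this section we prove Theorem~\ref{th:B}. The plan is to find a unipotent radical that acts properly and freely near the generic point of $D$, to divide by it, and to continue with a Levi subgroup.

In \S\S~\ref{sec:proper}--\ref{sec:free}, we denote by $H$ a split, simply connected, almost simple group, by $B=TU$ a Borel subgroup of $H$, and by $V$ a finite-dimensional $H$-module. For a simple root $\alpha$, let $P_\alpha\supseteq B$ be the corresponding minimal parabolic subgroup. Let $R_\alpha\subseteq U$ be the unipotent radical of the maximal parabolic subgroup attached to $\alpha$; its roots are the positive roots that involve $\alpha$.

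\subsection{Proper actions}\label{sec:proper}
An \emph{$\alpha$-form} is a homogeneous $B$-eigenvector $s\in\Sym(V^*)$ whose weight $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle>0$. We denote by $\PP(V)_s$ the open set where $s\neq0$. The next lemma is the properness statement in Knop's local structure theorem (\cite{Kno93}, \cite[Theorem~4.7]{Tim11}). We recall the argument.

\begin{lemma}\label{lem:proper}
For an $\alpha$-form $s$, the morphism
\[
R_\alpha\times\PP(V)_s\to\PP(V)_s\times\PP(V)_s,\quad (u,x)\mapsto(ux,x)
\]
is finite. In particular, the points of $\PP(V)_s$ where $R_\alpha$ acts freely form an open subset, over which this morphism is a closed immersion.
\end{lemma}

\begin{proof}
We may assume that the base field is algebraically closed. Let $M$ be the $H$-module generated by $s$. Its weights are $\le\lambda$, and $\lambda$ has multiplicity one. The affine space $A=\{\varphi\in M^*\mid\varphi(s)=1\}$ is $U$-stable, and evaluation gives a $U$-equivariant morphism $\PP(V)_s\to A$.

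Let $T$ act on $A$ by $t*\varphi=\lambda(t)\,t\varphi$, and on $R_\alpha$ by conjugation. A regular dominant one-parameter subgroup contracts $R_\alpha$ to $1$, and $A$ to the lowest weight vector $\varphi_0$. The reduced stabilizer of the line through $\varphi_0$ is a parabolic subgroup containing the opposite Borel subgroup $B^-$. The root $\alpha$ is not one of its roots, because $\langle\lambda,\alpha^\vee\rangle\neq0$. So it meets $R_\alpha$ only in $1$.

Thus the $T$-equivariant morphism $R_\alpha\times A\to A\times A$, $(u,\varphi)\mapsto(u\varphi,\varphi)$, has a single point over $(\varphi_0,\varphi_0)$. By the graded Nakayama lemma it is finite. Its base change $R_\alpha\times\PP(V)_s\to A\times\PP(V)_s$ factors through the morphism of the statement, which is therefore finite as well. The last assertion follows from Nakayama's lemma applied to the stabilizer group scheme, and from the fact that a finite monomorphism is a closed immersion.
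\end{proof}

Assume now that the base field is algebraically closed, and let $Y\subseteq\PP(V)$ be an irreducible closed $H$-stable subset. We say that $\alpha$ \emph{moves} $Y$ if some $B$-stable prime divisor of $Y$ is not $P_\alpha$-stable. This is invariant under equivariant birational morphisms, since a prime divisor that misses a dense $H$-stable open subset is $H$-stable.

\begin{lemma}\label{lem:moves}
The root $\alpha$ moves $Y$ if and only if some $\alpha$-form does not vanish identically on $Y$.
\end{lemma}

\begin{proof}
Let $s$ be such a form. If its zero set in $Y$ were $P_\alpha$-stable, then $s$ would be a $P_\alpha$-eigenfunction on the affine cone over $Y$, by \ref{F3}. Its weight would then be orthogonal to $\alpha^\vee$. So some component of the zero set is not $P_\alpha$-stable.

Conversely, let $E\subseteq Y$ be a $B$-stable prime divisor that is not $P_\alpha$-stable. Its ideal in the homogeneous coordinate ring of $Y$ contains a homogeneous $B$-eigenvector $s$, of dominant weight $\lambda$. If $\langle\lambda,\alpha^\vee\rangle=0$, then $s$ is a $P_\alpha$-eigenvector, and the component $E$ of its zero set is $P_\alpha$-stable. Hence $\langle\lambda,\alpha^\vee\rangle>0$, and a power of $s$ lifts to an $\alpha$-form by \ref{F1}.
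\end{proof}

\subsection{Free actions}\label{sec:free}
From here to the end of \S~\ref{sec:local} we assume that $p\ne2$. We put $\n=\Lie(H)$, except when $p=3$ and $H$ has type $G_2$. In that case $\n$ is the subalgebra generated by the short root spaces, which is an $H$-submodule by \cite[Lemma~7.1.2]{CGP15}. In all cases $\n$ is generated by copies of $\mathfrak{sl}_2$. Since $p\neq2$, it follows that $[\n,\n]=\n$.

\begin{lemma}\label{lem:perfect}
Let $X$ be an $H$-variety over any field of characteristic $\neq2$, and let $D$ be an $H$-stable prime divisor. If $\n$ acts non-trivially on the function field of $X$, then it acts non-trivially on that of $D$.
\end{lemma}

\begin{proof}
Let $(\OO,\m)$ be the local ring of $D$, a discrete valuation ring. The Lie algebra $\n$ acts on it by derivations that preserve $\m$. Assume that it acts trivially on $\kappa=\OO/\m$. It then acts $\kappa$-linearly on the line $\m/\m^2$, hence trivially, since $\n=[\n,\n]$. Therefore $\n\cdot\m^i\subseteq\m^{i+1}$ for all $i\ge0$. Using $\n=[\n,\n]$ repeatedly, we get $\n\cdot\m^i\subseteq\m^{i+2^N}$ for all $i,N\ge0$. So $\n$ annihilates $\OO$.
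\end{proof}

The next computation is of the kind used to classify parabolic subgroup schemes \cite{Wen93}.

\begin{lemma}\label{lem:parabolic}
Let $\p\subseteq\Lie(H)$ be a $T$-stable subalgebra that contains $\Lie(B^-)$ but not $\n$. Then $\p\cap\Lie(R_\alpha)=0$ for some simple root $\alpha$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of roots of $\p$. Unless $p=3$ and $H$ has type $G_2$, all structure constants $N_{\beta,\beta'}$ with $\beta+\beta'$ a root are invertible. Then $\Psi$ is a closed set of roots containing the negative ones, so it is a parabolic set. It is proper, and any simple root $\alpha\notin\Psi$ will do.

In the remaining case, let $a$ and $b$ be the short and long simple roots. Bracketing successively with root vectors for $-b,-a,-a,-b$ moves along the chain
\[
3a+2b,\quad 3a+b,\quad 2a+b,\quad a+b,\quad a,
\]
with constants $\pm1,\pm1,\pm2,\pm1$. So if $\Psi$ contains a positive root that is not simple, it contains $a+b$ and $a$. It then contains $2a+b$, because $N_{a,a+b}=\pm2$. This gives $\n\subseteq\p$, which is excluded. As $N_{a,b}=\pm1$, the set $\Psi$ cannot contain both $a$ and $b$, and we take for $\alpha$ a missing one.
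\end{proof}

\begin{proposition}\label{prop:free}
Assume that the base field is algebraically closed. Let $Y\subseteq\PP(V)$ be an irreducible closed $H$-stable subset on which $\n$ acts non-trivially. Then some simple root $\alpha$ moves $Y$ and is such that $R_\alpha$ acts freely on a dense open subset of $Y$.
\end{proposition}

\begin{proof}
We use induction on $\dim(Y)$.

Assume first that $Y$ is a single orbit. Let $y$ be its $B^-$-fixed point, and let $\p$ be the Lie algebra of the stabilizer of $y$. Since $\n$ is an $H$-submodule that acts non-trivially on $Y$, it is not contained in $\p$. Let $\alpha$ be given by Lemma~\ref{lem:parabolic}. The reduced stabilizer of $y$ is a parabolic subgroup containing $B^-$, and $\alpha$ is not one of its roots. So the stabilizer of $y$ in $R_\alpha$ has one point and zero Lie algebra, and is trivial. As $B$ normalizes $R_\alpha$, the action is free on the open cell $B\cdot y$. This cell is affine, so its complement is a union of $B$-stable prime divisors. By the Bruhat decomposition it does not contain $s_\alpha y$, where $s_\alpha\in P_\alpha$ represents the reflection in $\alpha$. Hence $\alpha$ moves $Y$.

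Otherwise, let $Y'$ be the normalized blow-up of $Y$ along a closed orbit. It is a normal projective $H$-variety, so it embeds equivariantly in some $\PP(V')$. It suffices to prove the statement for $Y'$. A component $E$ of the exceptional divisor is $H$-stable, and $\n$ acts non-trivially on it by Lemma~\ref{lem:perfect}. By induction and Lemma~\ref{lem:moves}, there are a simple root $\alpha$, an $\alpha$-form $s$, and a point of $E\cap\PP(V')_s$ where $R_\alpha$ acts freely. Then $\alpha$ moves $Y'$ by Lemma~\ref{lem:moves}, and $R_\alpha$ acts freely on a dense open subset of $Y'$ by Lemma~\ref{lem:proper}.
\end{proof}

\subsection{The local structure theorem}\label{sec:local proof}
A \emph{Gauss extension} of a local ring $(\OO',\m')$ is the localization of a polynomial ring $\OO'[x_1,\dots,x_n]$ at the ideal generated by $\m'$. A Gauss extension of a Gauss extension is again one.

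\medskip
\noindent\emph{Proof of Theorem~\ref{th:B}:}
Let $X$ be the given model. The statement involves only $U$, so we may assume that $F$ is semisimple and simply connected. We use induction on its rank, the case of the trivial group being clear. Write $F=H\times F'$ with $H$ almost simple. If $H$ acts trivially, we replace $F$ by $F'$. So we assume that it does not.

\smallskip
\emph{Step 1: reduction to the case where $\n$ acts non-trivially.}
Let $H'$ be the quotient of $H$ by the scheme-theoretic kernel of its action on $X$. It is an almost simple group of the same rank, and $\Lie(H')$ acts faithfully on $K$. We replace $H$ by the simply connected cover of $H'$. This changes neither $K^U$ nor $k(D)^U$. A central isogeny is injective on root spaces, so $\n$ now acts non-trivially on $K$. By \ref{F4}, we may also assume that $X$ is locally closed in some $\PP(V)$.

\smallskip
\emph{Step 2: a free and proper action near the generic point of $D$.}
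Let $\Omega$ be an algebraic closure of $k(D)$, and let $\eta\in X(\Omega)$ be the corresponding point. By Lemma~\ref{lem:perfect}, some vector field in $\n$ does not vanish at $\eta$. So Proposition~\ref{prop:free} applies to the closure of the orbit $H_\Omega\cdot\eta$ in $\PP(V)_\Omega$.

Together with Lemma~\ref{lem:moves}, it yields a simple root $\alpha$, an $\alpha$-form $s$ over $\Omega$, and a dense open subset of this orbit on which $s\ne0$ and $R:=R_\alpha$ acts freely. Since $H(k)$ is dense in $H_\Omega$, this open subset contains $g\eta$ for some $g\in H(k)$. The point $g\eta$ also lies over the generic point of $D$. The $B$-eigenspaces of $\Sym(V^*)$ are defined over $k$, so we may replace $s$ by an $\alpha$-form over $k$ with $s(g\eta)\neq0$.

By Lemma~\ref{lem:proper}, the generic point of $D$ therefore has an $R$-stable open neighborhood $X'\subseteq X$ such that $R\times X'\to X'\times X'$ is a closed immersion.

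\smallskip
\emph{Step 3: the quotient by $R$.}
The quotient $W=X'/R$ is an algebraic space of finite type, and $X'\to W$ is an $R$-torsor \cite[Tag~06PH]{Sta}. The space $W$ is normal, and it is separated by Step~2. The $R$-stable divisor $D\cap X'$ is the preimage of a prime divisor of $W$.

A point of codimension one on a separated noetherian algebraic space has an open neighborhood that is a scheme \cite[Tag~0ADD]{Sta}. Let $W_0$ be an affine neighborhood of the generic point of our divisor. As $R$ is split unipotent, the torsor is trivial over $W_0$, so the preimage of $W_0$ is $R\times W_0$. Hence $K^R=k(W_0)$, the ring $\OO^R=\OO\cap K^R$ is the local ring of a prime divisor of $W_0$, its residue field is $k(D)^R$, and $\OO$ is a Gauss extension of $\OO^R$.

\smallskip
\emph{Step 4: induction.}
Let $L$ be the product of $F'$ and the derived group of the standard Levi subgroup of $H$ attached to $R$. It is semisimple and simply connected, its rank is smaller than that of $F$, and $U=R\rtimes(U\cap L)$.

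The group $L$ normalizes $R$, so it acts birationally on $W_0$. By Weil's regularization theorem, $K^R$ is the function field of a smooth $L$-variety (see \cite{Ros56} for both facts). The valuation of $\OO^R$ extends uniquely to $\Kb^R$, and the extension is geometric and $L$-invariant. By Corollary~\ref{cor:divisor}, the ring $\OO^R$ is the local ring of an $L$-stable prime divisor on an $L$-model. By induction, $\OO^R$ is a Gauss extension of $\OO^U$, and the residue field of $\OO^U$ is $(k(D)^R)^{U\cap L}=k(D)^U$. With Step~3, this proves the theorem.
\qed

\begin{remark}\label{rk:flag}
The conclusion of Theorem~\ref{th:B} holds for every $p$ if there is an equivariant rational map $X\dashrightarrow F/B\simeq F/B^-$. Indeed, this map is defined at the generic point of $D$, and $D$ dominates $F/B^-$. The preimage of the open cell $U\subseteq F/B^-$ is the product of $U$ and a fiber.
\end{remark}

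\section{Forms of models over arbitrary fields}\label{sec:forms}
We return to the notation of the introduction, with $k$ arbitrary. We prove Theorem~\ref{th:C} in \S~\ref{sec:smooth} and Corollary~\ref{cor:D} in \S~\ref{sec:homogeneous}. Characteristic two is discussed in \S~\ref{sec:two}.

\subsection{Smooth valuations}\label{sec:smooth}
Regularity descends along faithfully flat maps. So if $\OO'\subseteq\OO$ is a local inclusion of valuation rings containing $k_s$ and $\OO$ is geometrically regular, then so is $\OO'$. The converse holds for a Gauss extension. Also, a discrete valuation ring whose residue field is separable over $k_s$ is geometrically regular, since a uniformizer still generates the maximal ideal over $\kb$.

\begin{lemma}\label{lem:torus}
Let $\nu\in\V^G$. In any characteristic, the ring $\OO^U=\OO_\nu\cap K^U$ is geometrically regular if and only if condition \emph{(a)} or \emph{(b)} of Theorem~\ref{th:C} holds.
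\end{lemma}

\begin{proof}
If $f=\sum_\chi f_\chi$ is a finite sum of $B$-eigenfunctions of distinct weights, then each $f_\chi$ is a linear combination of $T(k_s)$-translates of $f$. Hence
\begin{equation}\label{eq:monomial}
\nu(f)=\min_\chi\nu(f_\chi).
\end{equation}

Assume first that $v$ is trivial. Then (a) holds, because $K^B\subseteq K$ is separable over $k_s$. After a change of basis of $\Lambda$ we have $\nu(e_1)\ge0$ and $\nu(e_i)=0$ for $i>1$. By \eqref{eq:monomial}, the ring $\OO^U$ is a localization of $K^B[e_1,\dots,e_d]$, so it is geometrically regular.

Assume now that $v$ is non-trivial, with uniformizer $\pi$ and residue field $\kappa_v$. Let $e$ be the index of $\nu((K^B)^*)$ in $\nu(K^{(B)})$. The free abelian group with basis $\pi,e_1,\dots,e_d$ has another basis $u,w_1,\dots,w_d$ such that $\nu(w_i)=0$ and $\nu(u)$ is the positive generator of $\nu(K^{(B)})$. Then $\pi=u^ew$ for a Laurent monomial $w$ in the $w_i$, and the weights of the $w_i$ are linearly independent. Regarding $u$ and the $w_i$ as variables, put
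\[
A=\OO_v[u,w_1^{\pm1},\dots,w_d^{\pm1}]/(u^ew-\pi).
\]
The element $u$ is not a zero divisor in $A$, and $A[1/u]=K^B[e_1^{\pm1},\dots,e_d^{\pm1}]$. So $A$ is a domain with fraction field $K^U$. Moreover $A/(u)=\kappa_v[w_1^{\pm1},\dots,w_d^{\pm1}]$, so $A_{(u)}$ is a discrete valuation ring. By \eqref{eq:monomial}, the center of $\nu$ on $A$ is $(u)$. Therefore $\OO^U=A_{(u)}$.

Each of (a), (b), and the geometric regularity of $\OO^U$ implies that $\OO_v$ is geometrically regular. So we may assume that $\overline{\OO}_v=\OO_v\otimes_{k_s}\kb$ is a discrete valuation ring. Let $\tau$ be a uniformizer of it, and write $\pi=\varepsilon\tau^q$ with $\varepsilon$ a unit. Then (a) means that $q=1$, and (b) means that $e=1$.

The ring $\OO^U\otimes_{k_s}\kb$ is the quotient of the regular local ring
\[
\overline{\OO}_v[u,w_1^{\pm1},\dots,w_d^{\pm1}]_{(\tau,u)}
\]
by the element $u^ew-\varepsilon\tau^q$. It is regular if and only if this element is not in $(\tau,u)^2$, that is, if and only if $q=1$ or $e=1$.
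\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:C}:}
By Theorem~\ref{th:A}, conditions (2) and (3) hold if and only if $Z$ is the normalization of $X_{\kb}$ for an $F$-model $X$, which is then unique. In that case $Z$ has a form if and only if $X_{\kb}$ is normal.

Serre's condition $S_2$ is preserved by extension of the base field. So $X_{\kb}$ is normal if and only if the local rings of the prime divisors of the normal variety $X_{k_s}$ are geometrically regular. The non-smooth locus of $X_{k_s}$ is a proper closed stable subset, so only the stable prime divisors matter. Through the homeomorphism $Z\to X_{k_s}$, their local rings are the $\OO_\nu\cap K$ with $\nu\in\bigcup_i\W_i$. This proves the first assertion.

If $\OO=\OO_\nu\cap K$ is geometrically regular, then so is $\OO^U$, and Lemma~\ref{lem:torus} gives (a) or (b). Under either of the two additional hypotheses, $\OO$ is a Gauss extension of $\OO^U$, by Corollary~\ref{cor:divisor} and Theorem~\ref{th:B} or Remark~\ref{rk:flag}. The converse then follows from the same lemma.
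\qed

\subsection{The almost homogeneous case}\label{sec:homogeneous}
We now assume that $k$ is imperfect and that $X_0$ is homogeneous.

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:D}:}
(i) Here $K^B=k_s$, so every $\nu\in\V^G$ satisfies (a).

(ii) The variety $X_{0,k_s}$ has a rational point, so it is dominated by the rational variety $F_{k_s}$. L\"uroth's theorem gives $K^B=k_s(\PP^1)$. If $h=0$, then (a) holds. If $h>0$, then $\OO_v$ is a local ring of $\PP^1_{k_s}$, so it is geometrically regular. Its residue field is $k_s(x)$, and $\nu((K^B)^*)=qh\Z$. So (a) means $q=1$, and (b) means $\nu(K^{(B)})\subseteq qh\Z$.

(iii) Let $t_1,\dots,t_c$ be a transcendence basis of $K^B$ over $k_s$; we have $c\ge1$. Since $k_s$ is imperfect, there is $a\in k_s\setminus k_s^p$. Let $v$ be an extension to $K^B$ of the $(t_1^p-a)$-adic valuation of $k_s(t_1,\dots,t_c)$. Its residue field contains $a^{1/p}$, so it is not separable over $k_s$. The extension of $v$ to $\Kb^B$ is geometric.

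A homogeneous space of rank zero is projective \cite[\S~10]{Tim11}, hence spherical. So $d\ge1$. By \ref{F6}, some $\nu\in\V^G$ extends $v$ and has $\nu(e_1)\notin v((K^B)^*)$. It satisfies neither (a) nor (b), so it is not smooth over $k$.

Let $Z_1$ be a projective $G$-model on which $\nu$ is the valuation of a divisor, as in \ref{F5}. It has finitely many $\Gamma$-conjugates $Z_1,\dots,Z_n$. Let $Z$ be the normalization of the closure of $X_{0,\kb}$ in $Z_1\times\dots\times Z_n$. This is a projective $G$-model to which the $\Gamma$-action extends. It is proper and birational over $Z_1$, so $\nu$ occurs in its colored data. By Theorem~\ref{th:C} it has no form.
\qed

\subsection{Characteristic two}\label{sec:two}
The hypothesis $p\ne2$ cannot be removed from Theorem~\ref{th:B}, from the converse in Theorem~\ref{th:C}, or from Corollary~\ref{cor:D}(i).

\begin{example}\label{ex:two}
Let $p=2$ and $a\in k\setminus k^2$. The group $F=\SL_2$ acts by conjugation on the surface
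\[
Q_a=\left\{\begin{bmatrix}z&x\\ y&z\end{bmatrix}\ \middle|\ z^2+xy=a\right\}.
\]
Let $X_0\subseteq Q_a$ be the smooth open subset where $(x,y)\ne(0,0)$. Over $\kb$, subtracting the scalar matrix $\sqrt a$ identifies it with the set of nonzero nilpotent matrices. So $X_0$ is homogeneous and spherical. It has the rational point $(x,y,z)=(1,a,0)$.

Let $X$ be the blow-up of $Q_a$ along the stable ideal $(x,y)$. It is covered by two isomorphic charts, one of which is
\[
\Spec k[y,s,z]/(z^2+y^2s-a),\qquad s=x/y.
\]
This chart is smooth where $y\ne0$, and its Cartier divisor $y=0$ is the regular scheme $\Spec k(\sqrt a)[s]$. Thus $X$ is regular, and it is an $F$-model of $X_0$. Over $\kb$ the equation becomes $(z-\sqrt a)^2=y^2s$, which is singular along the divisor $y=0$.

The normalization $Z$ of $X_{\kb}$ is therefore a quasiprojective spherical embedding whose colored fan is $\Gamma$-stable, but which has no $(k,F,X_0)$-form. Allowing algebraic spaces, as in \cite{Wed18}, makes no difference, since a form of a quasiprojective variety is a scheme.

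Here $K^U=k_s(y)$ and $\OO^U=k_s[y]_{(y)}$. For $a=0$, the minimal resolution of the quadric cone $Q_0$ has the same $K^U$ and $\OO^U$, with the same $T$-action, and it is smooth. So smoothness is not determined by these data.

Finally, the action on $X$ factors through $\PGL_2$. Any split reductive group $F$ that is not a torus has a parabolic subgroup $P$ with quotient $\PGL_2$, and the induced variety $F\times^PX$ is a spherical counterexample for $F$.
\end{example}

For spherical varieties there is a criterion that is valid in every characteristic. Let $X_0$ be homogeneous. A point $z\in X_0(k_s(\!(t)\!))$ gives an embedding $K\hookrightarrow k_s(F)(\!(t)\!)$, dual to $g\mapsto g\cdot z$. Following \cite{LV83}, we denote by $\nu_z$ the restriction to $K$ of the $t$-adic valuation.

\begin{proposition}\label{prop:arcs}
Let $X_0$ be a spherical homogeneous space over any field $k$. A valuation $\nu\in\V^G$ is smooth over $k$ if and only if $\nu|_K$ is a positive multiple of $\nu_z$ for some $z\in X_0(k_s(\!(t)\!))$.
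\end{proposition}

\begin{proof}
We may assume that $k=k_s$. The residue field of $\nu_z$ embeds in $k(F)$, so it is separable over $k$. This proves that the condition is sufficient.

Conversely, assume that $\nu$ is smooth. We take a model as in Corollary~\ref{cor:divisor} and pass to its smooth locus. Spherical varieties have finitely many $B$-orbits, so we can shrink it to a smooth model $X=X_0\cup D$, where the divisor $D$ corresponds to $\nu$ and $Y=(D_{\kb})_{\mathrm{red}}$ is a single orbit. We claim that $D(k)\neq\varnothing$.

Since $K^B=k$, the valuation $\nu$ induces a linear form on $\Lambda$, which is nonzero \cite[\S~1]{Kno91}. Choose $f\in K^{(B)}$, of weight $\chi$, with $\nu(f)>0$. By \ref{F2}, the weight lattice $\Lambda_Y$ of $Y$ lies in the $\Q$-span of the kernel of this linear form. So some one-parameter subgroup $\theta$ of $T$ is orthogonal to $\Lambda_Y$ but not to $\chi$.

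Choose $y$ in the open $B$-orbit of $Y$ such that a maximal torus $T_y$ of its stabilizer $B_y$ lies in $T$. A character of $B$ that is trivial on $T_y$ has a multiple that is trivial on $B_y$, and this multiple belongs to $\Lambda_Y$. Hence $\theta$ takes its values in $T_y$, and it fixes $y$.

Let $X'$ be the complement in $X$ of the components of $\dv(f)$ other than $D$. It is $B$-stable and meets $D$, so $y\in X'(\kb)$. The fixed point scheme of $\theta$ in $X'$ is non-empty, and it is smooth \cite[Proposition~A.8.10]{CGP15}. So it has a $k$-point. Since $\langle\chi,\theta\rangle\ne0$, the function $f$ vanishes at this point, which therefore lies in $D$. This proves the claim.

As $X$ is smooth, a $k$-point of $D$ lifts to some $z\in X(k[\![t]\!])$ whose generic point lies in $X_0$. The orbit of $z(0)$ is dense in $D$, so $k(F)[\![t]\!]$ dominates $\OO_{X,D}$. Thus $\nu_z$ is a positive multiple of $\nu|_K$.
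\end{proof}

\section{Forms of embeddings of \texorpdfstring{$\SL_2$}{SL2}}\label{sec:SL2}
Let $F$ and $X_0$ be as in Theorem~\ref{th:E}. We identify $X_{0,k_s}$ with $\SL_2$, and we take for $B$ the lower triangular matrices.

The colors are indexed by $j\in\PP^1(\kb)$. The color $j$ is the zero set of a linear form $\ell_j$ in the entries of the first row, and the $\ell_j$ generate $\Kb^{(B)}$ modulo constants. The elements of $\V^G$ are the valuations $\nu(j,r)$, with $r\in[-1,1]\cap\Q$, that take the value $r$ on $\ell_j$ and the value $-1$ on $\ell_i$ for $i\ne j$. The valuation $\nu_0=\nu(j,-1)$ does not depend on $j$. We have $\gamma\cdot\nu(j,r)=\nu(\gamma\cdot j,r)$ for $\gamma\in\Gamma$.

This description from \cite[\S~9]{LV83} is valid in any characteristic. Indeed, an invariant valuation is determined by its values on $\Kb^{(B)}$. It takes one value $a$ on all the $\ell_j$, with at most one exception where it takes a value $b\geq a$. By invariance it takes the same values on the corresponding forms in the second row, so $\det=1$ gives $a+b\le0$. All the listed values are obtained from the formal curves $\left[\begin{smallmatrix}t^{-n}&t^m\\0&t^n\end{smallmatrix}\right]$ with $-n<m\le n$ and their right translates, and from the divisor at infinity of the affine quadric $\det=1$.

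In complexity one, the possible colored data depend only on this combinatorial information \cite[\S~16]{Tim11}. So the non-open orbits fall into the same types as in \cite[Appendix~B]{MJT}. We need the following properties of these types.
\begin{itemize}[leftmargin=6mm]
\item For the types $\mathcal C$, $\mathcal{AB}$ and $\BB_+$, the colored data consist of one or two valuations $\nu(j,r)$ and possibly the color $j$, for a single well-defined $j$.
\item A model has at most one orbit of type $\mathcal A$, because the facets of any two would overlap.
\item For the types $\BB_0$ and $\BB_-$, the colored data consist of one valuation $\nu(j,r)$ with $r>0$ and of all the colors, except that $j$ is omitted for $\BB_-$.
\end{itemize}

\noindent\emph{Proof of Theorem~\ref{th:E}:}
We apply Theorem~\ref{th:C} to a model with $\Gamma$-stable colored data. There is an equivariant morphism $\SL_2\to\SL_2/B$, so smoothness is equivalent to ``(a) or (b)'' in every characteristic.

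The valuation $\nu(j,r)$ restricts to $(1+r)\,\mathrm{ord}_j$ on $\kb(\PP^1)$. So (a) holds exactly when $r=-1$ or $q=1$. The group $K^{(B)}$ is generated by $(K^B)^*$ and one $\ell_i$ with $i\in\PP^1(k_s)$. So when $r>-1$ and $q>1$, condition (b) reads $-1\in q(1+r)\Z$. Thus (4) is equivalent to (iii).

It remains to check that (3) is equivalent to (ii). Condition (Q) is empty for a $\Gamma$-stable orbit, in particular for the open orbit and for an orbit of type $\mathcal A$. Let $Y_1,\dots,Y_m$, with $m\ge2$, be the conjugates of an orbit of another type. They are attached to distinct points $j_1,\dots,j_m$.

For the types $\mathcal C$, $\mathcal{AB}$ and $\BB_+$, put $f_i=1/\ell_{j_i}$. If $\mu\in S_i$ and $l\ne i$, then $\mu(f_i)\le\mu(f_l)$, with equality only for $\mu=\nu_0$. The valuation $\nu_0$ is $\Gamma$-fixed, so it belongs to all the $S_i$ or to none. Hence (Q) holds.

For the types $\BB_0$ and $\BB_-$, let $(f_1,\dots,f_m)$ be convex. The function $f_2/f_1$ has order $\ge0$ along every color other than $j_1$, and order $\le0$ along every color other than $j_2$. So it is a constant multiple of $\ell_{j_1}^{-a}\ell_{j_2}^{b}$ with $a,b\ge0$. Its value under $\nu(j_1,r)$ is $-ar-b$, which has to be $\ge0$. Since $r>0$, the function $f_2/f_1$ is constant. Hence (Q) fails for $i=1$ and $\nu=\nu(j_2,r)$.
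\qed

\end{document}
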